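\documentclass{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\rm d}}
\newcommand{\E}{\mathcal E}
\newcommand{\CD}{{\rm CD}}
\newcommand{\RCD}{{\rm RCD}}
\newcommand{\diam}{{\rm diam}}
\renewcommand{\div}{{\rm div}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Sharp Gagliardo--Nirenberg inequalities under positive Ricci curvature]{Sharp and rigid Gagliardo--Nirenberg inequalities on spaces with positive Ricci curvature}
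\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the counterpart on the sphere $\S^n$ of the sharp Gagliardo--Nirenberg inequalities of Del Pino and Dolbeault, for every $1<p<\frac n{n-2}$. Among functions with given $L^{p+1}$ and $L^{2p}$ norms, the Dirichlet energy plus an explicit multiple of the squared $L^2$ norm is minimized by a power of an affine function. The inequality holds on all essentially non-branching $\CD(n-1,n)$ spaces. In the $\RCD$ class, equality or almost equality for a non-constant function forces the space to be, or to be close to, a spherical suspension. Inside this range of exponents the inequality was known only for $p=\frac{n+1}{n-1}$.

We also prove that, on a closed Einstein manifold of positive scalar curvature, all positive critical points of Case's weighted Yamabe quotient with parameter $m>1$ are constant. This answers Case's Obata-type question for these manifolds and parameters, and determines their weighted Yamabe constants.
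\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For $n\ge2$ and $1<p<\frac n{n-2}$ (any $p>1$ if $n=2$), the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:DPD}
\|u\|_{L^{2p}(\R^n)}\le C_{n,p}\|\nabla u\|_{L^2(\R^n)}^{\vartheta}\|u\|_{L^{p+1}(\R^n)}^{1-\vartheta},
\end{equation}
with $\vartheta$ fixed by scaling, is one of the few whose best constant is known. Del Pino and Dolbeault \cite{DPD} (see also \cite{CNV}) showed that it is attained by $(1+|x|^2)^{-1/(p-1)}$. Equivalently, the functions $(\alpha+\beta|x|^2)^{-1/(p-1)}$ minimize the Dirichlet energy when the $L^{p+1}$ and $L^{2p}$ norms are prescribed.

At the endpoint $p=\frac n{n-2}$, \eqref{eq:DPD} is the Sobolev inequality, whose version in positive curvature is well understood. It holds on $\S^n$ with powers of affine functions as extremals \cite{Aubin}. The same constant works on manifolds with ${\rm Ric}\ge n-1$ \cite{Ilias} and on essentially non-branching $\CD(n-1,n)$ spaces \cite{CM}, and it is rigid and almost rigid in the $\RCD$ class \cite{NV}. The subcritical inequalities of \cite{BVV,Beckner} are of a different kind: they involve only one norm besides the $L^2$ norm, and their only extremals are the constants.

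For the other exponents the problem is to find a sharp inequality on $\S^n$ that plays the role of \eqref{eq:DPD}, and to extend it under a lower Ricci bound. Wang and Zhang \cite{WZ} recently did so for the single exponent $p=\frac{n+1}{n-1}$. They proved that on a closed weighted $\CD(n-1,n)$ manifold of unit mass
\begin{equation}\label{eq:WZ}
\Big(\int|\nabla u|^2+\frac{(n-1)^2}4\int u^2\Big)\Big(\int|u|^{\frac{2n}{n-1}}\Big)^{\frac2n}\ge\frac{(n-1)^2}4\int|u|^{\frac{2(n+1)}{n-1}},
\end{equation}
by lifting functions to a space with two more dimensions. Raising the dimension parameter in \eqref{eq:WZ} gives inequalities for smaller $p$, but these no longer have the scaling of \eqref{eq:DPD}, and only constants attain equality \cite[Corollary 1.4]{WZ}. To our knowledge no other exponent had been settled.

We solve the problem for all $p\in(1,\frac n{n-2})$. It is convenient to set
\begin{equation}\label{eq:param}
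N:=\frac{2p}{p-1},\qquad m:=N-n,
\end{equation}
so that this range becomes $m\in(0,\infty)$. On a space $\X$ with a probability measure $\mm$ we consider the energy
\begin{equation}\label{eq:energy}
\E_\X(u):=\int|\nabla u|^2\,\d\mm+\frac{(N-2)(n-m)}4\int u^2\,\d\mm .
\end{equation}

\begin{theorem}\label{thm:sphere}
Let $n\ge2$, $1<p<\frac n{n-2}$ and $0\ne u\in W^{1,2}(\S^n)$. There is exactly one pair $A>b\ge0$ for which $U(x):=(A-bx_1)^{-1/(p-1)}$ has the same $L^{p+1}$ and $L^{2p}$ norms as $u$, and
\[
\E_{\S^n}(u)\ge\E_{\S^n}(U).
\]
\end{theorem}

The lower bound is the best possible function of the two norms, since it is attained for each of their admissible values.

\subsection{The sharp inequality on $\CD$ spaces}

From now on $n\in[2,\infty)$ need not be an integer. Let $I_n$ be the interval $[0,\pi]$ with the probability measure $\nu_n$ proportional to $\sin^{n-1}t\,\d t$. We call \emph{bubbles} the functions
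\[
U_{A,b}(t):=(A-b\cos t)^{-\frac1{p-1}},\qquad A>b\ge0 .
\]
Theorem \ref{thm:sphere} is the case $\X=\S^n$ of our main result.

\begin{theorem}[Sharp Gagliardo--Nirenberg inequality]\label{thm:main}
Let $n\in[2,\infty)$ and $1<p<\frac n{n-2}$. Let $(\X,\sfd,\mm)$ be an essentially non-branching $\CD(n-1,n)$ space with $\mm(\X)=1$, and let $0\neq u\in W^{1,2}(\X)$. There is a unique bubble $U_{A,b}$ with the same $L^{p+1}$ and $L^{2p}$ norms as $u$, and
\begin{equation}\label{eq:main}
\E_\X(u)\ \ge\ \E_{I_n}(U_{A,b})=\frac{N-2}4\Big(N(A^2-b^2)\int|u|^{2p}\,\d\mm-2mA\int|u|^{p+1}\,\d\mm\Big).
\end{equation}
\end{theorem}

\begin{remark}
For $m=1$ one has $\int U_{A,b}^{p+1}\,\d\nu_n=(A^2-b^2)^{-n/2}$ and $\int U_{A,b}^{2p}\,\d\nu_n=A(A^2-b^2)^{-(n+2)/2}$ by \cite[Lemma 2.3]{WZ}, and \eqref{eq:main} reduces to \eqref{eq:WZ}. At the endpoint $m=0$, \eqref{eq:energy} is the energy in the sharp Sobolev inequality. The coefficient in \eqref{eq:energy} is negative for $m>n$. It is the only coefficient for which a non-constant bubble is a constrained critical point, by \eqref{eq:bubble} below and the linear independence of $U$, $U^p$ and $U^{2p-1}$.
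\end{remark}

\subsection{Rigidity and almost rigidity}

For a non-constant $u$ we define the relative deficit
\[
\delta(u):=\frac{\E_\X(u)-\E_{I_n}(U_{A,b})}{\int|\nabla u|^2\,\d\mm}\ge0 .
\]

\begin{theorem}\label{thm:rigidity}
In the setting of Theorem \ref{thm:main}, every non-constant $u\in W^{1,2}(\X)$ satisfies
\begin{equation}\label{eq:diam}
(\pi-\diam(\X))^n\le C_n\,\delta(u),
\end{equation}
where $C_n$ depends only on $n$. If $\X$ is moreover an $\RCD(n-1,n)$ space, the following hold.
\begin{itemize}
\item[$i)$] Equality holds in \eqref{eq:main} for some non-constant function if and only if $\X$ is a spherical suspension.
\item[$ii)$] For every $\varepsilon>0$ there is $\delta_0=\delta_0(n,\varepsilon)>0$ such that, if $\delta(u)\le\delta_0$ for some non-constant $u$, then $\X$ is $\varepsilon$-close to a spherical suspension in the measured Gromov--Hausdorff distance.
\end{itemize}
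\end{theorem}

These conclusions are uniform in $p$ and in the two norms of $u$.

\subsection{Application to the weighted Yamabe problem}

Case \cite{Case} turned \eqref{eq:DPD} into a variational problem on closed manifolds, which interpolates between the Yamabe problem ($m=0$) and Perelman's $\nu$-entropy ($m=\infty$). On an $n$-manifold with ${\rm Ric}=Kg$ and constant density, his \emph{weighted Yamabe quotient} is
\begin{equation}\label{eq:Q}
Q(u):=\frac{\big(\int|\nabla u|^2+\lambda\int u^2\big)\big(\int|u|^{p+1}\big)^{\frac{2m}n}}{\big(\int|u|^{2p}\big)^{\frac{2m+n-2}n}},\qquad \lambda:=\frac{N-2}{4(N-1)}\,nK .
\end{equation}
For $K=n-1$ the coefficient $\lambda$ agrees with the one in \eqref{eq:energy} only when $m\in\{0,1\}$.

Case asked for a classification of the positive critical points in the spirit of Obata's theorem \cite{Obata}; see \cite[Conjecture 1.5]{Case}. Wang and Zhang \cite[Theorem 1.2]{WZ} gave the answer for $m=1$ on closed Einstein manifolds of positive scalar curvature. We give it for all $m>1$, using only a lower curvature bound.

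\begin{theorem}[Obata-type theorem]\label{thm:obata}
Let $n\in[2,\infty)$, $K>0$ and $m>1$. On a closed connected weighted Riemannian manifold satisfying $\CD(K,n)$, every smooth positive critical point of $Q$ is constant.
\end{theorem}

\begin{corollary}\label{cor:yamabe}
Let $m\ge1$, and let $\X$ be an essentially non-branching $\CD(n-1,n)$ space with $\mm(\X)=1$. Then, with $K=n-1$,
\begin{equation}\label{eq:cor}
Q(u)\ge\frac{n(n-1)(n+m-2)}{4(n+m-1)}\qquad\text{for all }0\ne u\in W^{1,2}(\X),
\end{equation}
with equality for constants. In particular, the weighted Yamabe constant $\inf Q$ of a closed $n$-manifold $M$ with ${\rm Ric}=(n-1)g$, taken with respect to the volume measure, is the right-hand side of \eqref{eq:cor} times ${\rm Vol}(M)^{2/n}$.
\end{corollary}

The range $m\ge1$ is optimal, because \eqref{eq:cor} fails on $\S^n$ for $0<m<1$ (Remark \ref{rmk:range}). We do not treat the exponents $p\le1$ in \eqref{eq:DPD}, nor Case's question on general smooth metric measure spaces. For $m>1$ we do not determine the largest $\lambda$ for which constants minimize \eqref{eq:Q}.

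\subsection{Proof-outline of the sharp inequality}

Rearrangement reduces Theorem \ref{thm:main} to non-increasing functions on $I_n$. Since both norms are prescribed and subcritical, a minimizer $u$ exists. It solves an equation with two Lagrange multipliers, whose sizes and signs are unknown. We put $v=u^{1-p}$ and $\ell=Lv+n(v-A)$, where $L$ is the Laplacian of $I_n$ and $A$ is proportional to one of the multipliers. The bubbles correspond to $\ell\equiv0$, and we reach this in two steps.

\noindent\textsc{Step 1} (Sign). By the Bochner inequality, $\ell/v^{m/n}$ is a subsolution of a coercive linear equation. The exponent $m/n$ is the one that cancels the terms quadratic in $\ell$. Hence $\ell\le0$.

\noindent\textsc{Step 2} (Orthogonality). The function $\ell$ is orthogonal to $\cos t$ and, by a Pohozaev identity, to $v^{1-N}\cos t$. Since $v$ is monotone, some combination of these two functions is non-negative, and so $\ell\equiv0$.

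Step 1 is a gradient estimate of the type found in \cite{Modica,BQ}, and Step 2 uses an identity of Kazdan--Warner type \cite{KW}. Theorem \ref{thm:obata} needs another argument, because no symmetry is available. There we integrate the Bochner inequality against powers of $v$, following \cite{Obata,BVV} and, for \eqref{eq:DPD}, \cite{DELM}. The two powers that we use already appear for $m=1$ in \cite[(2.29)]{WZ}. The new point is that they give incompatible bounds on the covariance of $v$ and $Lv$ for every $m>1$.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:pre} collects the tools. In Section \ref{sec:class} we classify the monotone solutions on $I_n$. Theorems \ref{thm:main} and \ref{thm:rigidity} are proved in Section \ref{sec:main}, and Theorem \ref{thm:obata} and Corollary \ref{cor:yamabe} in Section \ref{sec:yamabe}.

\section{Preliminaries}\label{sec:pre}

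\subsection{Basic notations}

We always have $n\ge2$, $m>0$ and $N=n+m>2$. We set $k:=m/n$ and note that
\[
\frac1{p-1}=\frac{N-2}2,\qquad p+1=\frac{2(N-1)}{N-2},\qquad 2p=\frac{2N}{N-2}.
\]
Reference measures have full support, and $|\nabla u|$ denotes the minimal weak upper gradient.

\subsection{P\'olya-Szeg\H{o} inequality}

For a function $u$ on a probability space, $u^*$ is the non-increasing function on $I_n$ with the same distribution as $|u|$. In particular $u^*$ and $u$ have the same $L^s$ norms.

\begin{theorem}\label{thm:PS}
Let $\X$ be an essentially non-branching $\CD(n-1,n)$ space with $\mm(\X)=1$, and let $u\in W^{1,2}(\X)$. Then $u^*\in W^{1,2}(I_n)$ and
\[
\int|\nabla u|^2\,\d\mm\ge B_n(\X)^2\int|(u^*)'|^2\,\d\nu_n,\qquad
B_n(\X):=\bigg(\frac{\int_0^{\pi/2}\cos^{n-1}t\,\d t}{\int_0^{\diam(\X)/2}\cos^{n-1}t\,\d t}\bigg)^{\frac1n}\ge1 .
\]
\end{theorem}

Without the factor $B_n(\X)$ this is due to Mondino and Semola \cite{MS}; see \cite[Section 2.4]{NV} for functions defined on all of $\X$. The factor comes from the improved L\'evy--Gromov inequality \cite{BBG,CMS}, and the statement above is in \cite{NV2}. We need the factor only for Theorem \ref{thm:rigidity}. The theorem applies in particular to $\X=I_n$.

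\subsection{Calculus on weighted manifolds and on the model space}

On a weighted manifold, $\div$ is the divergence with respect to the reference measure and $L=\div\,\nabla$. The condition $\CD(K,n)$ gives the Bochner inequality
\begin{equation}\label{eq:bochner}
\tfrac12L|\nabla v|^2\ge\nabla v\cdot\nabla Lv+\tfrac1n(Lv)^2+K|\nabla v|^2 .
\end{equation}
On $I_n$ we have $Lv=v''+(n-1)\cot t\,v'$ and
\[
\tfrac12L(v')^2-v'(Lv)'=(v'')^2+(n-1)(v'\cot t)^2+(n-1)(v')^2 .
\]
So \eqref{eq:bochner} holds in $(0,\pi)$ with $K=n-1$, and it remains true if $\frac1n$ is replaced by a smaller number. The density of $\nu_n$ vanishes at the endpoints, so bounded vector fields produce no boundary terms when we integrate by parts.

We use the standard embedding $W^{1,2}(I_n)\subset L^{2\tilde n/(\tilde n-2)}(\nu_n)$, valid and compact for every $\tilde n>n$. It covers $L^{p+1}$ and $L^{2p}$.

The equations that we study have the form
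\begin{equation}\label{eq:u}
-Lu=\frac{N-2}2\big(e\,u^{2p-1}-c\,u^p-\mu\,u\big),\qquad \mu,c,e\in\R .
\end{equation}
For $u>0$ and $v:=u^{-2/(N-2)}$ one has $Lu=-\frac{N-2}2v^{-\frac N2-1}\big(vLv-\frac N2|\nabla v|^2\big)$. Hence \eqref{eq:u} is equivalent to
\begin{equation}\label{eq:v}
vLv-\frac N2|\nabla v|^2+\mu v^2+cv=e .
\end{equation}

\begin{lemma}\label{lem:reg}
Let $0\ne u\in W^{1,2}(I_n)$ be a non-negative, non-increasing weak solution of \eqref{eq:u}, tested against all of $W^{1,2}(I_n)$. Then $u$ is positive, $v$ is real analytic in $(0,\pi)$, and the functions $v$, $1/v$, $v'/\sin t$, $v''$ and $(Lv)'$ are bounded.
\end{lemma}

\begin{proof}
Write the equation as $-Lu=Vu$. Since $u\in L^{2p}$, we have $V\in L^{N/2}(\nu_n)$. Moser iteration, based on the embedding with some $\tilde n\in(n,N)$, shows that $u$ is bounded. Hence $V$ is bounded too. The weak formulation gives
\[
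u'(t)\sin^{n-1}t=-\int_0^tVu\,\sin^{n-1}s\,\d s=\int_t^\pi Vu\,\sin^{n-1}s\,\d s .
\]
Therefore $|u'|\le C\sin t$, and $u''$ is bounded by the equation.

Pick $t_1\in(0,\pi)$ with $u(t_1)>0$. The last integral and the monotonicity of $u$ give $|u'|\le Cu$ on $[t_1,\pi)$. So $u$ is bounded away from zero. The bounds on $v$, $1/v$, $v'/\sin t$ and $v''$ follow. Finally, \eqref{eq:v} is an analytic ODE in $(0,\pi)$, and differentiating it bounds $(Lv)'$.
\end{proof}

\section{Classification of monotone solutions on the model space}\label{sec:class}

The energy \eqref{eq:energy} corresponds to $\mu=\frac{n-m}2$ in \eqref{eq:u}. For $v=A-b\cos t$ we have $Lv=n(A-v)$ and $(v')^2=b^2-(v-A)^2$. Substituting in \eqref{eq:v}, we see that
\begin{equation}\label{eq:bubble}
U_{A,b}\ \text{ solves \eqref{eq:u} with }\quad \mu=\frac{n-m}2,\quad c=mA,\quad e=\frac N2(A^2-b^2).
\end{equation}
This section proves the converse.

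\begin{theorem}\label{thm:class}
Let $\mu=\frac{n-m}2$ and let $c,e\in\R$ be arbitrary. Every non-constant solution $u$ as in Lemma \ref{lem:reg} is a bubble.
\end{theorem}

Throughout the section $u$ is such a solution, and we set
\[
A:=\frac cm,\qquad h:=v-A,\qquad \ell:=Lv+nh .
\]
Equation \eqref{eq:v} then reads
\begin{equation}\label{eq:ell}
v\ell=\frac N2\big(|\nabla v|^2+h^2\big)+e-\frac N2A^2 .
\end{equation}
By Lemma \ref{lem:reg}, $\ell$ and $\ell'$ are bounded.

\subsection{A gradient estimate}

\begin{proposition}\label{prop:sign}
We have $\ell\le0$.
\end{proposition}

\begin{proof}
Apply $L$ to \eqref{eq:ell}. Using \eqref{eq:bochner} with $K=n-1$ and $\nabla Lv=\nabla\ell-n\nabla v$, we get
\[
L(v\ell)\ge N\Big(\nabla v\cdot\nabla\ell+\frac{(Lv)^2}n+hLv\Big)=N\,\nabla v\cdot\nabla\ell+\frac Nn\,\ell\,Lv .
\]
Expanding the left-hand side and recalling that $\frac Nn-1=k$, this becomes
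\begin{equation}\label{eq:Lell}
vL\ell-(N-2)\nabla v\cdot\nabla\ell\ge k\,\ell\,Lv .
\end{equation}
Write $\ell=v^k\psi$. The left-hand side of \eqref{eq:Lell} equals
\[
v^k\big(vL\psi+(2k+2-N)\nabla v\cdot\nabla\psi\big)+k\,\ell\,Lv-k(N-1-k)\,v^{k-1}|\nabla v|^2\psi .
\]
The terms $k\,\ell\,Lv$ cancel. Multiplying by $v^{k+1-N}$ we obtain
\[
\div\big(v^{2k+2-N}\nabla\psi\big)\ge k(N-1-k)\,v^{2k-N}|\nabla v|^2\,\psi ,
\]
where $N-1-k=\frac{N(n-1)}n>0$. Testing with the positive part $\psi_+$ gives
\[
\int v^{2k+2-N}|\nabla\psi_+|^2\,\d\nu_n+k(N-1-k)\int v^{2k-N}|\nabla v|^2\psi_+^2\,\d\nu_n\le0 .
\]
So $\psi_+$ is constant. This constant is zero, because $v$ is not constant.
\end{proof}

\subsection{Two orthogonality relations}

\begin{proposition}\label{prop:orth}
With $W:=v^{1-N}$ we have
\[
\int\ell\,\cos t\,\d\nu_n=0\qquad\text{and}\qquad\int W\ell\,\cos t\,\d\nu_n=0 .
\]
\end{proposition}

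\begin{proof}
The function $\xi:=v'\cot t+h$ is bounded, and $\ell=v''+h+(n-1)\xi$. Direct differentiation gives
\begin{equation}\label{eq:xi}
(\xi\sin^nt)'=\ell\,\cos t\,\sin^{n-1}t ,
\end{equation}
and the first relation follows by integration.

Differentiating \eqref{eq:ell} gives $(v\ell)'=Nv'(v''+h)=Nv'\big(\ell-(n-1)\xi\big)$. This can be written as
\[
(W\ell)'=\gamma\,W'\xi,\qquad \gamma:=\frac{N(n-1)}{N-1}.
\]
Together with \eqref{eq:xi} it yields
\[
\big(W(\ell-\gamma\xi)\sin^nt\big)'=(n-\gamma)\,W\ell\,\cos t\,\sin^{n-1}t .
\]
Since $n-\gamma=\frac m{N-1}\ne0$, integration gives the second relation.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The function $W$ is non-increasing, so $\varphi(t):=(W(t)-W(\pi/2))\cos t$ is non-negative. It is not identically zero, because $W$ is not constant. Proposition \ref{prop:orth} gives $\int\varphi\,\ell\,\d\nu_n=0$, and $\ell\le0$ by Proposition \ref{prop:sign}. Hence $\ell$ vanishes on an open interval, and so on all of $(0,\pi)$ by analyticity.

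Now \eqref{eq:xi} gives $\xi\equiv0$, that is, $h'\cos t+h\sin t=0$. Thus $h=-b\cos t$ for some $b\in\R$. Since $v$ is non-decreasing, non-constant and bounded away from zero, we have $A>b>0$.
\end{proof}

\section{The sharp inequality and its rigidity}\label{sec:main}

\subsection{Proof of the inequality}

We first check that the two norms determine a bubble.

\begin{lemma}\label{lem:param}
Given $0<\alpha\le\beta$, there is a unique pair $A>b\ge0$ with $\|U_{A,b}\|_{L^{p+1}}=\alpha$ and $\|U_{A,b}\|_{L^{2p}}=\beta$. Moreover $b=0$ if and only if $\alpha=\beta$.
\end{lemma}

\begin{proof}
Since $U_{A,b}$ is a multiple of $U_{1,b/A}$, it suffices to show that $\rho(s):=\|U_{1,s}\|_{L^{p+1}}/\|U_{1,s}\|_{L^{2p}}$ decreases strictly from $1$ to $0$ on $[0,1)$. With $x=\cos t$ and $V=1-sx$ we have
\[
\frac2{N-2}\,(\log\rho)'(s)=\frac{\int\frac xV\,V^{1-N}\,\d\nu_n}{\int V^{1-N}\,\d\nu_n}-\frac{\int\frac xV\,V^{-N}\,\d\nu_n}{\int V^{-N}\,\d\nu_n}.
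\]
For $s>0$ both $x/V$ and $1/V$ are strictly increasing in $x$. So this expression is negative, by Chebyshev's integral inequality.

As $s\to1$ we have $\|U_{1,s}\|_{L^{2p}}\to\infty$, because $2N>n$, while $U_{1,s}$ stays bounded on $[\varepsilon,\pi]$. By H\"older's inequality, $\limsup_{s\to1}\rho(s)\le\nu_n([0,\varepsilon])^{\frac1{p+1}-\frac1{2p}}$ for every $\varepsilon>0$. Hence $\rho(s)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:PS}, $u^*\in W^{1,2}(I_n)$ has the same Lebesgue norms as $u$, and $\E_\X(u)\ge\E_{I_n}(u^*)$. In particular $\alpha:=\|u\|_{L^{p+1}}\le\beta:=\|u\|_{L^{2p}}<\infty$, and Lemma \ref{lem:param} provides the bubble $U_{A,b}$. Multiplying \eqref{eq:u} by $U_{A,b}$, integrating and using \eqref{eq:bubble} gives the equality in \eqref{eq:main}.

It remains to show that $U_{A,b}$ minimizes $\E_{I_n}$ on
\[
\mathcal A:=\{w\in W^{1,2}(I_n):\ \|w\|_{L^{p+1}}=\alpha,\ \|w\|_{L^{2p}}=\beta\}.
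\]
If $\alpha=\beta$, then $|w|\equiv\alpha$ for all $w\in\mathcal A$ and the claim is clear. Assume then $\alpha<\beta$.

On $\mathcal A$ we have $\|w\|_{L^2}\le\alpha$. So, whatever the sign of $n-m$, the energy is bounded below and minimizing sequences are bounded in $W^{1,2}(I_n)$. By the compact embedding a minimizer $w$ exists. By Theorem \ref{thm:PS} we may assume $w=w^*$.

The function $w$ is continuous in $(0,\pi)$ and is not constant, since $\alpha<\beta$. Therefore $w^p$ and $w^{2p-1}$ are linearly independent. By the Lagrange multiplier rule, $w$ is a weak solution of \eqref{eq:u} with $\mu=\frac{n-m}2$ and some $c,e\in\R$. Theorem \ref{thm:class} shows that $w$ is a bubble, and $w=U_{A,b}$ by Lemma \ref{lem:param}.
\end{proof}

\subsection{Proof of the rigidity and almost rigidity}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
We have just seen that $\E_{I_n}(u^*)\ge\E_{I_n}(U_{A,b})$. Hence, by Theorem \ref{thm:PS},
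\[
\E_\X(u)-\E_{I_n}(U_{A,b})\ge\int|\nabla u|^2\,\d\mm-\int|(u^*)'|^2\,\d\nu_n\ge\big(1-B_n(\X)^{-2}\big)\int|\nabla u|^2\,\d\mm .
\]
Write $B_n(\X)^{-n}=1-y$, where
\[
y=\frac{\int_0^{(\pi-\diam(\X))/2}\sin^{n-1}t\,\d t}{\int_0^{\pi/2}\sin^{n-1}t\,\d t}\ge c_n(\pi-\diam(\X))^n .
\]
Since $n\ge2$, we get $\delta(u)\ge1-(1-y)^{2/n}\ge\frac2ny$. This proves \eqref{eq:diam}.

Let now $\X$ be an $\RCD(n-1,n)$ space. If $\delta(u)=0$, then $\diam(\X)=\pi$, and $\X$ is a spherical suspension by the maximal diameter theorem \cite{Ketterer}. Conversely, on a suspension the distance from a pole has law $\nu_n$ and gradient of unit length. Composing any bubble with it gives equality in \eqref{eq:main}. This proves $i)$.

If $ii)$ were false, \eqref{eq:diam} would give a sequence of $\RCD(n-1,n)$ spaces of unit mass, with diameters tending to $\pi$, that stay $\varepsilon$-far from all suspensions. A subsequence converges to an $\RCD(n-1,n)$ space of diameter $\pi$, by compactness and stability of this class \cite{GMS}. The limit is a suspension by \cite{Ketterer}, which is a contradiction.
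\end{proof}

\section{Application: the weighted Yamabe problem}\label{sec:yamabe}

We prove Theorem \ref{thm:obata} in a slightly more general form, which is needed for Corollary \ref{cor:yamabe}.

\begin{theorem}\label{thm:obata2}
Let $n\ge2$, $K>0$ and $m>1$, and let $Q$ be as in \eqref{eq:Q}. Suppose that either
\begin{itemize}
\item[$a)$] $u$ is a smooth positive critical point of $Q$ on a closed connected weighted $\CD(K,n)$ manifold, or
\item[$b)$] $u$ is a non-zero, non-negative and non-increasing critical point of $Q$ on $I_{n_0}$, where $2\le n_0\le n$ and $K=n_0-1$.
\end{itemize}
Then $u$ is constant.
\end{theorem}

In both cases \eqref{eq:bochner} holds. In case $b)$, Lemma \ref{lem:reg} on $I_{n_0}$ justifies the integrations by parts below. We rescale the metric so that $nK=N-2$. Note that $N>3$.

\subsection{Two integral inequalities}

We denote by $\av{\cdot}$ the average with respect to $u^{p+1}\mm=v^{1-N}\mm$, and set
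\begin{gather*}
G:=|\nabla v|^2,\qquad D:=Lv,\qquad \bar v:=\av v,\qquad \bar D:=\av D,\qquad y:=v-\bar v,\qquad z:=D-\bar D,\\
\sigma^2:=\av{y^2},\qquad \chi:=\av{yz},\qquad T:=\av{vG}.
\end{gather*}
Integration by parts gives
\begin{equation}\label{eq:parts}
\bar D=(N-1)\av{G/v},\qquad \av{vD}=\bar v\bar D+\chi=(N-2)\av G,\qquad \av{v^2D}=(N-3)T .
\end{equation}
In particular $\bar D\ge0$, and $\bar D=0$ only if $u$ is constant.

The Euler--Lagrange equation of $Q$ is \eqref{eq:u}, with
\[
\mu=\frac{2\lambda}{N-2},\qquad c=\frac{2k(p+1)}{N-2}\cdot\frac{\int|\nabla u|^2+\lambda\int u^2}{\int u^{p+1}}
\]
and some $e\in\R$. The last quotient equals $\frac{(N-2)^2}4\av{G/v}+\lambda\bar v$. With our normalization we therefore have
\begin{equation}\label{eq:eqv}
\frac N2G=vD+\mu v^2+cv-e,\qquad \mu=\frac{N-2}{2(N-1)},\qquad c=k(\bar D+\bar v).
\end{equation}

Let $P:=D+\mu v+c$, so that $vP=\frac N2G+e$. Apply $L$ to this identity and use \eqref{eq:bochner}, together with $NK=(N-2)(k+1)$. We get
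\begin{equation}\label{eq:P}
v^{N-1}\div\big(v^{2-N}\nabla P\big)\ge kD^2-cD-\mu vD+\big((N-2)(k+1)-N\mu\big)G .
\end{equation}

\begin{lemma}\label{lem:first}
We have $-\sigma^2\le\chi\le0$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:P} has zero average. By \eqref{eq:parts} and \eqref{eq:eqv} the right-hand side has average
\[
k\av{D^2}-k(\bar D+\bar v)\bar D+k\av{vD}=k\big(\av{z^2}+\chi\big).
\]
Thus $\av{z^2}\le-\chi$. The claim follows from $\chi^2\le\sigma^2\av{z^2}$.
\end{proof}

For the second inequality we set
\[
a_0:=\frac{(N-2)^2}{N(N-1)}=\frac{2(N-2)}N\mu,\qquad a:=k+\frac{N-4}N=a_0+\frac{N(m-1)}{n(N-1)},\qquad \omega:=\frac{2(N-1)}{N-2}\,k .
\]
Since $m>1$, we have $a>a_0>0$.

\begin{lemma}\label{lem:second}
For every $\theta\in\R$,
\begin{equation}\label{eq:second}
X_0T+X_1\bar v^2\bar D+\bar D\,(X_2\sigma^2+X_3\chi)+\bar v\,(X_4\sigma^2+X_5\chi)\le0,
\end{equation}
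where
\begin{align*}
X_0&=(N-2)(k+1)-3a_0-aB_0, & X_1&=aB_1-k-a_0,\\
X_2&=2a\theta+a\omega\theta^2-a_0, & X_3&=2k+\tfrac{N-4}N(k+1),\\
X_4&=a(1+\omega)\theta^2, & X_5&=aB_1+\tfrac{N-4}Nk,
\end{align*}
and
\[
B_0:=2(N-3)\theta-\frac{(N-6)(N-1)}{N-2}\theta^2,\qquad B_1:=2\theta-\frac{(N-4)(N-1)}{(N-2)^2}\theta^2 .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq:P} by $v$ and average. After two integrations by parts the left-hand side becomes
\[
-\av{v\,\nabla v\cdot\nabla P}=\av{vD^2}-(N-2)\av{GD}-\mu T .
\]
By \eqref{eq:eqv}, $\av{GD}=\frac2N\big(\av{vD^2}+\mu\av{v^2D}+c\av{vD}-e\bar D\big)$. Using also \eqref{eq:parts}, we arrive at
\[
a\av{vD^2}+\frac{N-4}N\,c\,\av{vD}-\frac{2(N-2)}N\,e\bar D+\big((N-2)(k+1)-3a_0\big)T\le0 .
\]
Averaging \eqref{eq:eqv} gives $e=\frac{N-4}{2(N-2)}\av{vD}+\mu(\bar v^2+\sigma^2)+c\bar v$. We insert this, the value of $c$, and the identity $\av{vD^2}=\av{vz^2}+\bar v\bar D^2+2\bar D\chi$. The terms in $\bar v\bar D^2$ cancel, and we are left with
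\begin{equation}\label{eq:mid}
a\av{vz^2}+\big((N-2)(k+1)-3a_0\big)T-(k+a_0)\bar v^2\bar D-a_0\bar D\sigma^2+X_3\bar D\chi+\frac{N-4}Nk\,\bar v\chi\le0 .
\end{equation}

Next, $\av{v(z+\theta y)^2}\ge0$ gives
\begin{equation}\label{eq:square}
\av{vz^2}\ge-2\theta\av{vyz}-\theta^2\av{vy^2}.
\end{equation}
We compute the two averages on the right. By \eqref{eq:parts},
\[
\av{vyz}=(N-3)T-\bar v^2\bar D-\bar D\sigma^2-\bar v\chi .
\]
Multiplying \eqref{eq:eqv} by $y$ and averaging gives $\mu\av{v^2y}=\frac{6-N}2T+\frac{N-4}2\bar v\av G-c\sigma^2$. Since $\av{vy^2}=\av{v^2y}-\bar v\sigma^2$, it follows that
\[
\av{vy^2}=-\frac{(N-6)(N-1)}{N-2}T+\frac{(N-4)(N-1)}{(N-2)^2}\big(\bar v^2\bar D+\bar v\chi\big)-\omega\bar D\sigma^2-(1+\omega)\bar v\sigma^2 .
\]
Substituting these two formulas in \eqref{eq:square}, and then \eqref{eq:square} in \eqref{eq:mid}, gives \eqref{eq:second}.
\end{proof}

\subsection{Proof of the Obata-type theorem}

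It remains to choose $\theta$.

\begin{lemma}\label{lem:theta}
There is $\theta\in(0,1)$ for which
\[
X_0=0,\qquad X_1>0,\qquad X_2\ge X_3>0,\qquad X_4\ge\max\{X_5,0\}.
\]
\end{lemma}

\begin{proof}
Let $\zeta:=1-a_0/a\in(0,1)$ and write $\theta=1-\eta$. From $k=\frac1{N-1}+a\zeta$ and $a_0=a(1-\zeta)$ we get
\begin{equation}\label{eq:zeta}
\frac ka=\frac{N(1-\zeta)}{(N-2)^2}+\zeta,\qquad \frac{k+1}a=\frac{N^2(1-\zeta)}{(N-2)^2}+\zeta,\qquad \omega=\frac2{N-2}+\frac{2(N-2)}N\frac\zeta{1-\zeta}.
\end{equation}
In terms of $\eta$, and with $g(\eta):=4N\eta+(N-6)(N-1)\eta^2$, we have
\[
B_0=\frac{N^2-3N+6-g(\eta)}{N-2},\qquad B_1=1+\frac{N-2N\eta-(N-4)(N-1)\eta^2}{(N-2)^2}.
\]

\noindent\textsc{The coefficient $X_0$.} By \eqref{eq:zeta}, $(N-2)X_0/a=g(\eta)-(N+2)\zeta$. Let $\eta_0:=\frac N{2(N-1)}<1$. We have $g(0)=0$ and $g(\eta_0)=\frac{N^2(N+2)}{4(N-1)}\ge N+2$. So we can fix $\eta\in(0,\eta_0)$ with
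\[
(N+2)\zeta=g(\eta),
\]
and then $X_0=0$.

\noindent\textsc{The coefficient $X_1$.} With this choice,
\[
\frac{X_1}a=\frac{N\zeta-2N\eta-(N-4)(N-1)\eta^2}{(N-2)^2}=\frac{2\eta\,\big(N-2(N-1)\eta\big)}{(N+2)(N-2)}>0 .
\]

\noindent\textsc{The remaining coefficients.} Put $\tau:=1-\theta^2=2\eta-\eta^2$. Then
\begin{equation}\label{eq:tau}
\zeta-\tau=\frac{(N-2)\,\eta\,\big(2+(N-4)\eta\big)}{N+2}\ge0 .
\end{equation}
Hence $\theta^2\ge1-\zeta$, and \eqref{eq:zeta} gives
\[
\omega\theta^2\ge\frac{2(1-\tau)}{N-2}+\frac{2(N-2)}N\zeta,\qquad \frac{X_3}a=\frac N{N-2}(1-\zeta)+\frac{3N-4}N\zeta>0 .
\]
Using these relations and \eqref{eq:tau}, we find
\[
\frac{X_2-X_3}a\ge\frac N{N-2}(\zeta-\tau)-\eta^2=\frac\eta{N+2}\big(2N+(N^2-5N-2)\eta\big).
\]
The last factor is affine in $\eta$. It equals $2N$ at $\eta=0$ and $\frac{N(N-3)(N+2)}{2(N-1)}\ge0$ at $\eta=\eta_0$. So $X_2\ge X_3$. The same bound on $\omega\theta^2$ gives
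\[
\frac{X_4-X_5}a\ge\eta^2+\frac{N(N-3)}{(N-2)^2}(\zeta-\tau)\ge0 .
\]
Finally, $X_4\ge0$ by its definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obata2}]
Take $\theta$ as in Lemma \ref{lem:theta}. By Lemma \ref{lem:first}, both $X_2\sigma^2+X_3\chi$ and $X_4\sigma^2+X_5\chi$ are non-negative. Since $\bar D\ge0$ and $\bar v>0$, inequality \eqref{eq:second} gives $X_1\bar v^2\bar D\le0$. Thus $\bar D=0$, and $u$ is constant by \eqref{eq:parts}.
\end{proof}

\subsection{The weighted Yamabe constant}

\begin{proof}[Proof of Corollary \ref{cor:yamabe}]
By Theorem \ref{thm:PS} it suffices to prove \eqref{eq:cor} on $I_n$. The case $m=1$ follows by letting $m\downarrow1$, first for bounded functions and then by density. So let $m>1$.

To obtain a minimizer we raise the dimension parameter, keeping $N$ and hence $p$ fixed. Choose $n<\tilde n<n'<N-1$, and set $m':=N-n'>1$ and $\tilde m:=N-\tilde n$. Let $Q'$ be the quotient \eqref{eq:Q} on $I_n$ with parameters $n'$, $m'$ and $K=n-1$. Let $\lambda'>0$ be its coefficient.

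Normalize $\int|w|^{2p}\,\d\nu_n=1$, and write $J:=\int|w|^{p+1}\,\d\nu_n$ and $E:=\int\big((w')^2+\lambda'w^2\big)\,\d\nu_n$. H\"older's inequality between $L^{p+1}$ and $L^{2\tilde n/(\tilde n-2)}$, followed by the Sobolev embedding, gives $1\le CEJ^{2\tilde m/\tilde n}$. Therefore
\[
Q'(w)=EJ^{\frac{2m'}{n'}}\ge C^{-1}J^{\frac{2m'}{n'}-\frac{2\tilde m}{\tilde n}},
\]
and the last exponent is negative. Along a minimizing sequence $J$ is thus bounded away from zero, and so $E$ is bounded. By the compact embedding, $Q'$ has a minimizer. After rearrangement we may take it non-negative and non-increasing.

By Theorem \ref{thm:obata2} $b)$ this minimizer is constant, so $Q'\ge\lambda'$. Letting $n'\downarrow n$ gives \eqref{eq:cor}. The last assertion of the corollary follows because multiplying the measure by $V>0$ multiplies $Q$ by $V^{2/n}$.
\end{proof}

\begin{remark}\label{rmk:range}
On $\S^n$ with $K=n-1$, a second-order expansion gives
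\[
\log\frac{Q(1+\varepsilon x_1)}{Q(1)}=\Big(\frac n\lambda-\frac{4\big(N(N-2)+m\big)}{n(N-2)^2}\Big)\frac{\varepsilon^2}{n+1}+o(\varepsilon^2)
=\frac{4m(m-1)\,\varepsilon^2}{n(n^2-1)(N-2)^2}+o(\varepsilon^2).
\]
So for $0<m<1$ the constants do not minimize $Q$, and \eqref{eq:cor} fails. Theorem \ref{thm:main} holds for these values of $m$ as well.
\end{remark}

\end{document}
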